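\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\op}{\operatorname}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}

\title[Quadratic type and the trivial projective cover]{Quadratic forms and the projective cover of the trivial module in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. In characteristic $2$, a non-trivial self-dual irreducible $G$-module $M$ carries an invariant symplectic form, but it need not carry an invariant quadratic form. We show that one lattice decides this for all $M$ simultaneously, namely the $2$-adic projective cover $P$ of the trivial module. The quadratic form fails to exist precisely when the column of $M$ in the decomposition matrix, read modulo $2$ on the orthogonal characters, records the determinants of an isometry of $P$.

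We also compute the component group of the isometry group of $P$. Its rank is the number of non-quadratic irreducible modules plus the rank of $G/G^2$.

The proofs combine reflections in the group ring with a formula for the Dickson invariant of a modular representation in terms of ordinary characters.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Throughout, $G$ is a finite group, $k$ is an algebraically closed field of characteristic $2$ and $\cO$ is the ring of Witt vectors of $k$. Suppose that $M$ is a non-trivial self-dual irreducible $kG$-module, with Brauer character $\varphi$. By Fong's Lemma \cite{Fong}, the $G$-invariant bilinear forms on $M$ are the multiples of one non-degenerate symplectic form $B$. We say that $M$ has {\em quadratic type} if $B$ is the polarization of a $G$-invariant quadratic form, and otherwise we call $M$ {\em non-quadratic}.

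In odd characteristic, W.~Willems \cite{Willems} and J.~G.~Thompson \cite{Thompson} read off the type of a self-dual irreducible module from its column in the decomposition matrix and the Frobenius-Schur indicators. The corresponding question in characteristic $2$ is recorded as an open problem by J.~Murray \cite[Section 2.3]{Murray}. P.~Sin and Willems \cite{SinWillems} located the obstruction in a first cohomology group and showed that it vanishes for solvable groups. R.~Gow and Willems \cite{GowWillemsMethods} gave sufficient conditions for quadratic type. Particular families are treated in \cite{GowQuill} and \cite{Korhonen}, and normal subgroups in \cite{GowMurrayNormal}. For the projective cover $P(M)$ the question has a complete answer, given in \cite{GowWillemsPIMs}, \cite[Theorem 1.6]{Murray} and \cite{GowMurrayPIMs}.

Our aim is a necessary and sufficient condition for $M$ itself, valid for every finite group, and stated in terms of the decomposition numbers $d_{\chi\varphi}$.

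Let $^o$ be the anti-automorphism of $\cO G$ which inverts each element of $G$. There is a primitive idempotent $e=e^o$ such that $P=\cO Ge$ is the projective cover of the trivial module. We give $P$ the form which it inherits from the orthonormal basis $G$ of $\cO G$. The $G$-isometries of $P$ are then the right multiplications by the elements of
$$
U=\{u\in e\cO Ge\mid u^ou=e\}.
$$
Write $\op{Irr}^+(G)$ for the set of irreducible characters of $G$ with Frobenius-Schur indicator $+1$. If $V_\chi$ affords $\chi\in\op{Irr}^+(G)$, then $u\in U$ acts on $\op{Hom}_G(P,V_\chi)=eV_\chi$ with determinant $\det_\chi(u)=\pm1$. Collecting these signs gives a homomorphism
$$
\op{Det}:U\rightarrow\{\pm1\}^{\op{Irr}^+(G)}.
$$
Its image is a binary code which depends only on $P$.

\begin{Theorem}\label{T:criterion}
Let $M$ be a non-trivial self-dual irreducible $kG$-module, with Brauer character $\varphi$. Then $M$ is non-quadratic if and only if there is $u\in U$ such that
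$$
{\det}_\chi(u)=(-1)^{d_{\chi\varphi}},\quad\mbox{for all $\chi\in\op{Irr}^+(G)$.}
$$
\end{Theorem}

We construct $u$ in Proposition \ref{P:reflection} and prove the converse in Section \ref{SS:criterion}. Notice that $\det_\chi(u)=1$ whenever $eV_\chi=0$. So the theorem contains the familiar fact that $M$ has quadratic type if it occurs with odd multiplicity in an orthogonal character which has no trivial modular constituent.

Gow and Murray \cite{GowMurrayPIMs} counted the principal indecomposable modules of quadratic type. Our second result is a count for irreducible modules. Let $G^2$ be the subgroup generated by the squares in $G$, and let $\ov U$ be the image of $U$ in $ekGe$. This turns out to be a closed subgroup of the algebraic group of units.

\begin{Theorem}\label{T:count}
Suppose that $[G:G^2]=2^a$ and that $G$ has exactly $r$ non-quadratic irreducible modules. Then
\begin{itemize}
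\item[(i)] The component group of\/ $\ov U$ is elementary abelian of order $2^{a+r}$.
\item[(ii)] $\op{Det}(U)$ has order $2^{1+a+r}$.
\item[(iii)] $a+r\leq\dim J/J^2$, where $J$ is the radical of\/ $ekGe$.
\end{itemize}
\end{Theorem}

This is proved in Section \ref{S:Components}, where we also obtain $a+r$ from a Frobenius-semilinear map on $J/J^2$. For comparison, J.-P.~Serre \cite{Serre} showed that the component group of the unitary group of the whole algebra $kG$ is a quotient of $G/G^2$. So the irreducible modules leave no trace there.

The converse in Theorem \ref{T:criterion} rests on our next result. Let $\tilde\varphi$ be the Brauer lift of $\varphi$, that is the virtual character whose value at $g$ is $\varphi(g_{2'})$. Characters are extended linearly to $\cO G$, and $\epsilon$ denotes the augmentation map. We extend $\chi\rightarrow\det_\chi$ multiplicatively to virtual characters.

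\begin{Theorem}\label{T:Dickson}
Suppose that $M$ has quadratic type. Then there is a homomorphism $\xi:G\rightarrow\{\pm1\}$ such that for all $u\in\cO G$ with $u^ou=1$
$$
(-1)^{\dim(1-u)M}=\xi(u)\,\epsilon(u)\,{\det}_{\tilde\varphi}(u).
$$
\end{Theorem}

Murray's criterion for $P(M)$ involves the involutions of $G$. When that criterion is met, the involutions also determine the type of $M$:

\begin{Theorem}\label{T:involutions}
Suppose that $P(M)$ has quadratic type. Then $M$ has quadratic type if and only if\/ $\tilde\varphi(es)\equiv\tilde\varphi(et)\pmod4$ whenever $s$ and $t$ are conjugate involutions in $G$.
\end{Theorem}

By \cite{GowMurrayPIMs} the hypothesis holds for all $M$ if each real element of odd order in $G$ is strongly real. Symmetric groups are an example. We prove Theorem \ref{T:involutions} in Section \ref{SS:Involutions}. In Corollary \ref{C:multfree} we turn Theorem \ref{T:criterion} into an integrality test for a character sum, when the character of $P$ is a sum of distinct orthogonal characters.

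These results fall short of the ideal answer in one respect. Each of them uses the idempotent $e$ as well as the character tables, and we do not obtain a criterion which uses the tables alone. Nor do we list the non-quadratic modules of the symmetric groups; see Example \ref{Ex:Sn}.

Section \ref{S:General} introduces an operation $\beta$ which describes how $\cO G$ acts on the values of invariant quadratic forms. Section \ref{S:Reflections} uses $\beta$ to attach a reflection of $P$ to each non-quadratic module. Reflections and Dickson invariants over semiperfect rings are standard tools, for which see \cite{First}. Section \ref{S:Dickson} compares determinants with Dickson invariants. The method of Section \ref{S:Components}, which is to filter a unitary group by the radical and apply Lang's theorem, is in the spirit of \cite{Serre}.

\section{Generalities}\label{S:General}

Set $\Lambda=\cO G$ and $I=\ker\epsilon$. Ordinary representations are taken over an algebraic closure of the fraction field of $\cO$. An element $u\in\Lambda$ is {\em unitary} if $u^ou=1$. We regard $u\in U$ as the unitary element $u+(1-e)$ when it acts on a module. A {\em quadratic $kG$-module} is a $kG$-module with an invariant quadratic form whose polarization is non-degenerate.

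\subsection{The operation $\beta$}\label{SS:beta}

Set $S=\{c-c^o\mid c\in\Lambda\}$. As $\cO$ is torsion-free, $S$ consists of all $c\in\Lambda$ with $c+c^o=0$. Order the elements of $G$ in any way. For $x=\sum x_gg$ in $\Lambda$ we have
\begin{equation}\label{E:beta}
x^ox=\epsilon(x)^2+b+b^o,\quad\mbox{where }b=\sum_{g<h}x_gx_h(g^{-1}h-1)\in I.
\end{equation}
The first equation determines $b$ modulo $S$. We define $\beta(x)=b+S$, and use the same symbol for a representative when the choice is immaterial. Uniqueness gives
\begin{align}
\beta(x+y)&=\beta(x)+\beta(y)+x^oy,&&\mbox{for $x,y\in I$,}\label{E:sum}\\
\beta(xy)&=y^o\beta(x)y+\epsilon(x)^2\beta(y),&&\mbox{for $x,y\in\Lambda$.}\label{E:product}
\end{align}
Also $\beta(\lambda x)=\lambda^2\beta(x)$ for $\lambda\in\cO$. If $x\in If$, for an idempotent $f$, then $\beta(x)$ has a representative in $f^o\Lambda f$.

\begin{Lemma}\label{L:transport}
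Let $Q$ be an invariant quadratic form on a $kG$-module $X$, with polarization $B$. Then
$$
Q(xv)=\epsilon(x)^2Q(v)+B(\beta(x)v,v),\quad\mbox{for all $x\in\Lambda$ and $v\in X$.}
$$
In particular the unitary elements of $\Lambda$ preserve $Q$.
\begin{proof}
We have $Q(xv)=\sum x_g^2Q(v)+\sum_{g<h}x_gx_hB(g^{-1}hv,v)$, and $B(v,v)=0$. Now use \eqref{E:beta}, noting that $B(cv,v)=0$ for $c\in S$. If $u$ is unitary then $\epsilon(u)^2=1$ and $\beta(u)=0$.
\end{proof}
\end{Lemma}

We recall the construction of $e$, cf. \cite{LandrockManz}. Let $c$ be a primitive idempotent of $\Lambda$ with $\epsilon(c)=1$. Modulo $J(\Lambda)$, both $c$ and $c^o$ are the central idempotent belonging to the trivial module, and hence so is $cc^o$. Lifting this idempotent inside the commutative ring $\cO[cc^o]$ gives a primitive idempotent $e=e^o$ with $\epsilon(e)=1$. It annihilates every non-trivial irreducible $kG$-module. Applying \eqref{E:beta} to $x=e$, we can fix $\gamma\in\Lambda$ such that
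\begin{equation}\label{E:gamma}
1-e=\gamma+\gamma^o.
\end{equation}
Set $R=e\Lambda e$ and $\Lambda'=(1-e)\Lambda(1-e)$. Then $R$ is a local ring, and the irreducible $\Lambda'$-modules are the non-trivial irreducible $kG$-modules.

The following observation will be needed twice.

\begin{Lemma}\label{L:anisotropic}
Let $N$ be a finite dimensional module over $k$ for $\Lambda$ or $\Lambda'$, with a symmetric form for which $^o$ is the adjoint. Suppose that no non-zero submodule of $N$ is totally isotropic. Then $N$ is an orthogonal sum of pairwise non-isomorphic self-dual irreducible modules.
\begin{proof}
Each irreducible submodule is non-degenerate, so it splits off orthogonally. Two isomorphic summands would be isometric, as $k$ is algebraically closed. The graph of an isometry between them would be totally isotropic.
\end{proof}
\end{Lemma}

\subsection{Dickson invariants}\label{SS:Dickson}

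Let $X$ be a non-degenerate quadratic space over $k$. The Dickson invariant of an isometry $u$ is $D_X(u)=\dim(1-u)X$ modulo $2$. It also equals $\dim Z/(Z\cap uZ)$ modulo $2$, for each maximal totally singular subspace $Z$. We use these standard facts, from \cite[Chapter 11]{Taylor} and \cite[IV.5]{Knus}:
\begin{itemize}
\item[(D1)] $D_X$ is a homomorphism which is trivial on the identity component of $\op{O}(X)$. It is additive on orthogonal sums.
\item[(D2)] If $Z$ is totally singular and $u$-stable, then $D_X(u)=D_{Z^\perp/Z}(u)$.
\item[(D3)] Let $L$ be a quadratic lattice with unimodular polarization, over a finite extension $\cO'$ of the discrete valuation ring $\cO$. If $X$ is its reduction to $k$, then $\det(u)=(-1)^{D_X(u)}$ for each isometry $u$ of $L$.
\end{itemize}

\subsection{Orthogonal characters}\label{SS:Orthogonal}

Let $\op{RO}(G)$ be the group generated by $\op{Irr}^+(G)$ and the characters $\psi+\ov\psi$, for $\psi\in\op{Irr}(G)$. If $u$ is unitary then $\det_{\psi+\ov\psi}(u)=1$, because $u$ acts on a dual module as the transpose of $u^o=u^{-1}$. So $\det_\theta(u)=\pm1$ for all $\theta\in\op{RO}(G)$. We extend $\chi\rightarrow d_{\chi\varphi}$ additively to virtual characters, and note that $d_{\psi+\ov\psi,\varphi}$ is even when $\varphi$ is real.

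\begin{Lemma}\label{L:lift}
If $\varphi$ is a real irreducible Brauer character, then $\tilde\varphi\in\op{RO}(G)$.
\begin{proof}
We have $\tilde\varphi(g)=\rho(g^2)$, where $\rho$ is the Brauer lift of a Frobenius twist of $\varphi$. So $\rho$ is an integer combination of real irreducible characters and characters $\psi+\ov\psi$. It is enough to treat the former. If $\chi$ is real and irreducible, then $g\rightarrow\chi(g^2)$ is the difference between the symmetric and exterior squares of $\chi$, and both of these are orthogonal.
\end{proof}
\end{Lemma}

\section{Reflections}\label{S:Reflections}

In this section $M$ is a non-trivial self-dual irreducible $kG$-module, with Brauer character $\varphi$ and symplectic form $B$.

\subsection{The obstruction}\label{SS:Obstruction}

As $eM=0$, equation \eqref{E:gamma} shows that
$$
Q_0(m):=B(\gamma m,m)
$$
is a quadratic form on $M$ which polarizes to $B$. Our first result moves the obstruction of \cite{SinWillems} into the group ring.

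\begin{Lemma}\label{L:obstruction}
The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has quadratic type.
\item[(ii)] $B(\beta(x)m,m)=0$ for all $x\in e\Lambda(1-e)$ and $m\in M$.
\item[(iii)] $Q_0$ is $G$-invariant.
\end{itemize}
\begin{proof}
If $x\in e\Lambda(1-e)$ then $\epsilon(x)=0$ and $xM=0$. So (i) implies (ii), by Lemma \ref{L:transport}.

Assume (ii). For $g\in G$, set $x=eg(1-e)$ and $y=(1-e)g(1-e)$. Then $x^ox+y^oy=1-e$ and $y^oy=y^o(\gamma+\gamma^o)y$. It follows that $\beta(x)=\gamma-y^o\gamma y$. As $y$ acts on $M$ in the same way as $g$, we get
$$
0=B(\beta(x)m,m)=Q_0(m)-Q_0(gm).
$$
So (iii) holds. Finally (iii) implies (i) by definition.
\end{proof}
\end{Lemma}

\subsection{The reflection of a non-quadratic module}\label{SS:Reflection}

Suppose that $M$ is non-quadratic. By Lemma \ref{L:obstruction} there are $x\in e\Lambda(1-e)$ and $m\in M$ with $B(\beta(x)m,m)\ne0$. Lift a projection of $M$ onto $km$ to a primitive idempotent $f\in\Lambda'$. By \eqref{E:product} we may replace $x$ by $xf$. Then
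\begin{equation}\label{E:data}
x=exf,\quad x^ox=b+b^o,\quad b\in f^o\Lambda f,\quad fM=km,\quad B(bm,m)\ne0.
\end{equation}
In particular $b\not\in J(\Lambda)$. So right multiplication by $b$ is a surjection $\Lambda f^o\rightarrow\Lambda f$ of projective indecomposable modules, and hence is an isomorphism. Thus there is $c\in f\Lambda f^o$ with $cb=f$ and $bc=f^o$. We fix these choices and define
$$
u_M:=e-xcx^o\in R.
$$

\begin{Proposition}\label{P:reflection}
The element $u_M$ belongs to $U$, and $\det_\theta(u_M)=(-1)^{d_{\theta\varphi}}$ for all $\theta\in\op{RO}(G)$.
\begin{proof}
We have $c^ob^o=(bc)^o=f$. So
$$
c^ox^oxc=c^obc+c^ob^oc=c^o+c.
$$
Thus $u_M^ou_M=e-x(c+c^o-c^ox^oxc)x^o=e$.

For the determinant we may assume that $\theta=\chi\in\op{Irr}^+(G)$. Let $V$ afford $\chi$, with invariant symmetric form $B_V$. Then $\dim fV=d_{\chi\varphi}$. Using the identity $\det(1-AA')=\det(1-A'A)$, we see that $\det_\chi(u_M)$ is the determinant on $fV$ of
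$$
f-cx^ox=f-c(b+b^o)=-cb^o.
$$
Now $B_V$ pairs $f^oV$ perfectly with $fV$, and $b$ maps $fV$ isomorphically onto $f^oV$ with inverse $c$. So $(v,w)\rightarrow B_V(bv,w)$ is a non-degenerate bilinear form on $fV$. Its transpose is $(v,w)\rightarrow B_V(b^ov,w)$, as $B_V$ is symmetric. If $A$ is the Gram matrix of the first form, then $cb^o$ has determinant $\det(A^{-1}A^{T})=1$ on $fV$. We conclude that $\det_\chi(u_M)=(-1)^{\dim fV}$.
\end{proof}
\end{Proposition}

\section{Determinants and Dickson invariants}\label{S:Dickson}

We write $[X:M]$ for the multiplicity of $M$ as a composition factor of $X$.

\subsection{From characters to quadratic modules}\label{SS:Induction}

A group is $2$-quasi-elementary if it has a cyclic normal subgroup of odd order with a $2$-group as quotient. Such groups are supersolvable. We need two classical results.
\begin{itemize}
\item[(S)] An odd multiple of $1_G$ is an integer combination of permutation characters $1_H^G$, with each $H$ a $2$-quasi-elementary subgroup. This is the $2$-local form of Solomon's theorem; see \cite[8.9, 8.10]{Isaacs} and their proofs.
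\item[(BS)] A finite supersolvable subgroup of a compact Lie group normalizes a maximal torus \cite[Th\'eor\`eme 1]{BorelSerre}.
\end{itemize}

\begin{Lemma}\label{L:induction}
Let $\theta\in\op{RO}(G)$ have even degree. Then there is a quadratic $kG$-module $X$ such that
\begin{itemize}
\item[(i)] $\det_\theta(u)=(-1)^{D_X(u)}$ for all unitary $u\in\Lambda$.
\item[(ii)] $[X:M]\equiv d_{\theta\varphi}\pmod2$ for each irreducible $M$, with Brauer character $\varphi$.
\end{itemize}
\begin{proof}
Both statements depend only on $\theta$ modulo $2\op{RO}(G)$. So we may assume that $\theta$ is the character of a representation $G\rightarrow\op{O}(2n,{\mathbb R})$. Multiplying the relation (S) by $\theta$, we can then replace $\theta$ by a sum of characters $(\theta_H)^G$, with each $H$ supersolvable.

By (BS), the image of $H$ is conjugate to a subgroup of $\op{O}(2,{\mathbb R})\wr S_n$. So $\theta_H$ is a sum of characters induced from real representations of degree $2$. Over ${\mathbb C}$, a finite subgroup of $\op{O}(2,{\mathbb R})$ is conjugate to a group of monomial matrices whose non-zero entries are roots of unity and which preserve the form $x_1x_2$. By inducing these hyperbolic planes, we realise $\theta$ on a $G$-invariant quadratic lattice with unimodular polarization, over a finite extension of $\cO$. Take $X$ to be its reduction. Then (ii) is clear. Unitary elements are isometries of the lattice, so (i) follows from (D3).
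\end{proof}
\end{Lemma}

\subsection{From quadratic modules to irreducible modules}\label{SS:Witt}

The next lemma is a Witt reduction which keeps track of Dickson invariants.

\begin{Lemma}\label{L:Witt}
Let $X$ be a quadratic $kG$-module in which every non-quadratic irreducible module has even multiplicity. Then there is a homomorphism $\xi:G\rightarrow\{\pm1\}$ such that for all unitary $u\in\Lambda$
$$
(-1)^{D_X(u)}=\xi(u)\,\epsilon(u)\prod_M(-1)^{[X:M]D_M(u)}.
$$
Here $M$ ranges over the non-trivial irreducible modules of quadratic type.
\begin{proof}
We use induction on $\dim X$. If $X=0$, take $\xi=1_G$. Let $Q$ be the quadratic form on $X$ and let $B$ be its polarization.

If $Z\ne0$ is a totally singular submodule, we pass to $Z^\perp/Z$. This does not change $D_X$, by (D2). It does not change the parity of the multiplicity of any self-dual irreducible module, as $X/Z^\perp\cong Z^*$. If $X$ has a non-degenerate irreducible submodule, then this submodule has quadratic type, and we pass to its orthogonal complement using (D1).

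So assume that $X\ne0$ has no submodule of either kind. On a submodule where $B$ vanishes, $\sqrt Q$ is a $G$-invariant linear form whose kernel is totally singular. So each non-zero totally isotropic submodule of $X$ is trivial of dimension $1$. In particular $X$ contains a fixed vector $v$ with $Q(v)=1$, and $N=v^\perp/kv$ has no non-zero totally isotropic submodule. By Lemma \ref{L:anisotropic}, $N$ is an orthogonal sum of pairwise non-isomorphic self-dual irreducible modules. They are non-trivial, because $B$ is symplectic.

Suppose that one of them, say $M$, has an invariant quadratic form $Q_M$ which polarizes to $B$. Then $\sqrt{Q+Q_M}$ is an invariant linear form on the preimage of $M$ in $X$, and it is non-zero at $v$. Its kernel is a non-degenerate irreducible submodule of $X$, contrary to assumption. So each summand of $N$ is non-quadratic, and has multiplicity $1$ in $X$. The hypothesis now forces $N=0$.

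Thus $X$ is a hyperbolic plane, and $G$ acts through the stabilizer of $v$ in $\op{O}(X)$. This stabilizer has order $2$, and swaps the two singular lines. So $X$ is the reduction of a hyperbolic plane over $\cO$ with character $1_G+\xi$, for some $\xi:G\rightarrow\{\pm1\}$. Now (D3) gives $(-1)^{D_X(u)}=\epsilon(u)\xi(u)$.
\end{proof}
\end{Lemma}

\subsection{Theorems \ref{T:criterion} and \ref{T:Dickson}}\label{SS:criterion}

Suppose that $M$ has quadratic type. The virtual character $\tilde\varphi$ has even degree, and it lies in $\op{RO}(G)$ by Lemma \ref{L:lift}. Let $X$ be the quadratic module which Lemma \ref{L:induction} attaches to $\tilde\varphi$. Then $M$ is the only irreducible module with odd multiplicity in $X$. So Lemma \ref{L:Witt} gives
$$
{\det}_{\tilde\varphi}(u)=(-1)^{D_X(u)}=\xi(u)\,\epsilon(u)\,(-1)^{D_M(u)}.
$$
As all these factors are $\pm1$, this proves Theorem \ref{T:Dickson}.

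Proposition \ref{P:reflection} gives the `only if' part of Theorem \ref{T:criterion}. For the converse, suppose that $u\in U$ satisfies $\det_\chi(u)=(-1)^{d_{\chi\varphi}}$ for all $\chi\in\op{Irr}^+(G)$. Then the same equation holds for all elements of $\op{RO}(G)$. So $\det_{\tilde\varphi}(u)=-1$, while $\xi(u)=1$ for every homomorphism $\xi:G\rightarrow\{\pm1\}$, including $\epsilon$. If $M$ had quadratic type, Theorem \ref{T:Dickson} would show that $u+(1-e)$ acts non-trivially on $M$. But it acts as the identity, because $eM=0$. So $M$ is non-quadratic, and the proof of Theorem \ref{T:criterion} is complete.

\section{The isometry group of $P$}\label{S:Components}

Set $I_R=I\cap R$, so that $R=\cO e\oplus I_R$. Let $\fm=2R+I_R$ be the radical of $R$, and let $\fb=e\Lambda(1-e)\Lambda e$, an ideal of $R$ contained in $I_R$. We have $U=\{\pm e\}\times U^+$, where $U^+=U\cap(e+I_R)$. For $y\in I_R$ we choose the representatives of $\beta(y)$ in $I_R$. Then
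\begin{equation}\label{E:norm}
(e+y)^o(e+y)=e+(y+\beta(y))+(y+\beta(y))^o.
\end{equation}
So $e+y\in U^+$ if and only if $y+\beta(y)\in S$.

\subsection{Lifting isometries}\label{SS:Lifting}

Call an ideal $\fa\subseteq I_R$ of $R$ {\em admissible} if $\fa^o=\fa$ and $\beta(\fa)\subseteq\fa+S$. Equations \eqref{E:sum} and \eqref{E:product} show that
\begin{equation}\label{E:powers}
\beta(I_R^n)\subseteq I_R^{n+1}+S,\quad\mbox{for $n\geq2$,}
\end{equation}
and that $\fb$, $2I_R$ and $I_R^n+2I_R$ are admissible.

\begin{Lemma}\label{L:Lang}
Let $\fa$ be admissible and let $v\in e+I_R$. Suppose that $v^ov=e+\eta+\eta^o$ with $\eta\in\fa$. Then there is $u\in U^+$ with $u\equiv v\pmod\fa$.
\begin{proof}
It is enough to find $y\in\fa$ with $(e+y)^o(e+y)=v^ov$, for then we can take $u=v(e+y)^{-1}$.

Set $\fa_0=\fa$ and $\fa_n=\fm\fa_{n-1}+\fa_{n-1}\fm$. By \eqref{E:sum} we have
\begin{equation}\label{E:additive}
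\beta(y+z)\equiv\beta(y)+\beta(z)\pmod{\fa_{n+1}+S},\quad\mbox{for $y\in\fa$ and $z\in\fa_n$.}
\end{equation}
We claim that $\beta(\fa_n)\subseteq\fa_{n+1}+S$ for $n\geq1$. Let $z\in\fa_{n-1}$ and $w\in\fm$. By induction, or by admissibility if $n=1$, we may take $\beta(z)\in\fa_{n-1}$. Then \eqref{E:product} gives
$$
\beta(zw)=w^o\beta(z)w\quad\mbox{and}\quad\beta(wz)=z^o(e\beta(w)e)z+\epsilon(w)^2\beta(z).
$$
Both lie in $\fa_{n+1}$, as $z^o$, $e\beta(w)e$ and $\epsilon(w)e$ lie in $\fm$. The claim follows from this and \eqref{E:additive}.

So $\beta$ induces a Frobenius-semilinear map $\fa/\fa_1\rightarrow(\fa+S)/(\fa_1+S)$. Using a basis, lift it to a semilinear endomorphism $\beta'$ of the finite dimensional $k$-space $\fa/\fa_1$. Then $1+\beta'$ is surjective, by Lang's theorem. So there is $y_1\in\fa$ with $y_1+\beta(y_1)\equiv\eta$ modulo $\fa_1+S$.

Suppose that $y_n+\beta(y_n)\equiv\eta-z$ modulo $S$, with $z\in\fa_n$ and $n\geq1$. Set $y_{n+1}=y_n+z$. Then $y_{n+1}+\beta(y_{n+1})\equiv\eta$ modulo $\fa_{n+1}+S$, by \eqref{E:additive} and the claim. The $y_n$ converge to some $y\in\fa$, and \eqref{E:norm} shows that $y$ is as required.
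\end{proof}
\end{Lemma}

\begin{Corollary}\label{C:lower}
$\op{Det}(U^+)$ has order at least $2^{a+r}$.
\begin{proof}
For $g\in G$, set $v=ege$ and $y=(1-e)ge$. Then
\begin{equation}\label{E:ege}
v^ov=e-y^oy=e-y^o\gamma y-(y^o\gamma y)^o,
\end{equation}
and $y^o\gamma y\in\fb$. So Lemma \ref{L:Lang} gives $u_g\in U^+$ with $u_g\equiv ege$ modulo $\fb$. Each $\xi:G\rightarrow\{\pm1\}$ has $\xi(e)=1$ and $\xi(\fb)=0$. So $\xi(u_g)=\xi(g)$. Hence the projection of $\op{Det}(U^+)$ onto the coordinates indexed by the real linear characters has order at least $2^a$.

By Proposition \ref{P:reflection}, each $u_M$ lies in $U^+$, and $\op{Det}(u_M)$ is in the kernel of this projection. Moreover, if $\psi$ is a real irreducible Brauer character, then $\det_{\tilde\psi}(u_M)=-1$ if and only if $\psi$ is the Brauer character of $M$. So the $r$ elements $\op{Det}(u_M)$ are independent.
\end{proof}
\end{Corollary}

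\subsection{Counting components}\label{SS:Counting}

\begin{Lemma}\label{L:semilinear}
Let $\pi:W\rightarrow V$ be a linear surjection of finite dimensional $k$-spaces and let $\beta:W\rightarrow V$ be Frobenius-semilinear. Then the number of components of $K=\ker(\pi+\beta)$ equals the number of $\zeta\in V^*$ such that
$$
\zeta(\beta w)=\zeta(\pi w)^2,\quad\mbox{for all $w\in W$.}
$$
This number is at most $2^{\dim V}$.
\begin{proof}
Set $V_1=\beta(\ker\pi)$. Suppose first that $V_1=0$. Then $\beta$ induces a semilinear endomorphism of $V$. So $V$ is the sum of a subspace on which $\beta$ is nilpotent and a subspace, of dimension $s$ say, which has a basis of fixed vectors. Both numbers then equal $2^s$.

Suppose that $V_1\ne0$. Let $\pi_1,\beta_1:V\rightarrow V/V_1$ be the projection and the map induced by $\beta$. Then $\pi$ maps $K$ onto $\ker(\pi_1+\beta_1)$, and its kernel on $K$ is the subspace $\ker\pi\cap\ker\beta$. So these two groups have equally many components. Each $\zeta$ as in the statement vanishes on $V_1$, so the two pairs of maps also have the same functionals. The result follows by induction on $\dim V$.
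\end{proof}
\end{Lemma}

Let ${\mathcal Z}$ be the set of $\cO$-linear maps $\zeta:I_R\rightarrow k$ which vanish on $I_R^2$ and on $S\cap R$, and which satisfy
$$
\zeta(\beta(y))=\zeta(y)^2,\quad\mbox{for all $y\in I_R$.}
$$
This is a vector space over ${\mathbb F}_2$. Note that $\zeta(u-e)\in{\mathbb F}_2$ for $\zeta\in{\mathcal Z}$ and $u\in U^+$.

\begin{Lemma}\label{L:components}
$\ov U$ is a closed subgroup of\/ $(ekGe)^\times$, and it has $|{\mathcal Z}|$ components. Moreover $\dim{\mathcal Z}\leq\dim J/J^2$.
\begin{proof}
We identify $J$ with $I_R/2I_R$, and let $\ov S$ be the image of $S\cap R$ in $J$. By \eqref{E:sum}, $\beta$ induces a quadratic map $J\rightarrow J/\ov S$. Lemma \ref{L:Lang}, with $\fa=2I_R$, shows that $\ov U$ consists of all $e+y$ with $y\in J$ and $y+\beta(y)\in\ov S$. So $\ov U$ is closed.

Set $\ov U_n=\ov U\cap(e+J^n)$. Then $e+y\rightarrow y$ defines a homomorphism $\ov U_n\rightarrow J^n/J^{n+1}$ with kernel $\ov U_{n+1}$. Lemma \ref{L:Lang}, with $\fa=I_R^{n+1}+2I_R$, shows that its image consists of the classes of all $y\in J^n$ with
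$$
y+\beta(y)\in J^{n+1}+\ov S.
$$
For $n\geq2$ this condition is linear in $y$, by \eqref{E:powers}. So each of these images is connected, and hence $\ov U_2$ is connected. For $n=1$ the image is the group $K$ of Lemma \ref{L:semilinear}, with $W=J/J^2$ and $V=J/(J^2+\ov S)$. Here $\beta$ is well defined and semilinear on $W$, by \eqref{E:sum} and \eqref{E:powers}. The functionals in that lemma are the elements of ${\mathcal Z}$.
\end{proof}
\end{Lemma}

It remains to see that ${\mathcal Z}$ contains nothing unexpected. The point of the next proof is that each $\zeta$ produces non-quadratic modules.

\begin{Proposition}\label{P:upper}
$\dim{\mathcal Z}\leq a+r$.
\begin{proof}
Let $\zeta\in{\mathcal Z}$. On the $\Lambda'$-module $N_0=(1-e)\Lambda e$ define
$$
\langle y,y'\rangle=\zeta(y^oy').
$$
This form is symmetric, as $\zeta$ vanishes on $S\cap R$, and $^o$ is its adjoint. Let $N$ be the quotient of $N_0$ by the radical of the form. Then $N\ne0$ if and only if $\zeta(\fb)\ne0$. For $x\in e\Lambda(1-e)$, take $\beta(x)\in\Lambda'$. Applying $\zeta$ to the equation $\beta(xy)=y^o\beta(x)y$, we get
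\begin{equation}\label{E:key}
\langle x^o,y\rangle^2=\langle y,\beta(x)y\rangle,\quad\mbox{for all $x\in e\Lambda(1-e)$ and $y\in N$.}
\end{equation}
If $y\ne0$, the left hand side is non-zero for some $x$. This has two consequences. First, $N$ has no non-zero totally isotropic submodule. So by Lemma \ref{L:anisotropic} it is an orthogonal sum of pairwise non-isomorphic non-trivial self-dual irreducible $kG$-modules. Second, each of these summands is non-quadratic, by Lemma \ref{L:obstruction}.

Let $M$ be such a summand. We claim that $\zeta(u_M-e)\ne0$. Take $x,f,b$ and $c$ as in \eqref{E:data}, and let $z$ be the image of $x^o$ in $N$. Then $fN=fM$ has dimension $1$, and $\langle y,by\rangle\ne0$ for each non-zero $y\in fN$. So $\langle z,y\rangle\ne0$ for these $y$, by \eqref{E:key}. In particular $z\ne0$. As $bcz=f^oz=z$, the vector $cz\in fN$ is non-zero. Thus
$$
\zeta(xcx^o)=\langle z,cz\rangle\ne0,
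$$
which proves the claim.

Now consider the linear map ${\mathcal Z}\rightarrow{\mathbb F}_2^r$ which sends $\zeta$ to $(\zeta(u_M-e))_M$. We have shown that each $\zeta$ in its kernel vanishes on $\fb$. For such $\zeta$, set $\zeta'(g)=\zeta(ege-e)$. As $eghe\equiv ege\cdot ehe$ modulo $\fb$, and $\zeta(I_R^2)=0$, the map $\zeta':G\rightarrow k$ is a homomorphism. It takes values in ${\mathbb F}_2$, because $ege\equiv u_g$ modulo $\fb$ with $u_g\in U^+$. Finally $\zeta'$ determines $\zeta$, as the elements $ege-e$ span $I_R$. So the kernel has dimension at most $a$.
\end{proof}
\end{Proposition}

\subsection{Theorem \ref{T:count}}\label{SS:count}

Let $\chi\in\op{Irr}^+(G)$. The character $\theta=\chi+\chi(1)1_G$ has even degree, and $\det_\chi=\det_\theta$ on $U^+$. So by Lemma \ref{L:induction}, $\det_\chi$ is given on $U^+$ by the Dickson invariant of a quadratic $kG$-module $X$. The action of $U^+$ on $X$ factors through a morphism of algebraic groups $\ov U\rightarrow\op{O}(X)$. It follows from (D1) that $\op{Det}(U^+)$ is a quotient of the component group $\pi_0(\ov U)$. Then Corollary \ref{C:lower}, Lemma \ref{L:components} and Proposition \ref{P:upper} give
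$$
2^{a+r}\leq|\op{Det}(U^+)|\leq|\pi_0(\ov U)|=|{\mathcal Z}|\leq2^{a+r}.
$$
So equality holds throughout, and $\pi_0(\ov U)\cong\op{Det}(U^+)$. This proves (i). Part (ii) follows as $U=\{\pm e\}\times U^+$ and $\epsilon(-e)=-1$. Part (iii) is the last assertion of Lemma \ref{L:components}.

\section{Tests with character values}\label{S:Tests}

\subsection{Theorem \ref{T:involutions}}\label{SS:Involutions}

For a self-adjoint endomorphism $p$ of $(M,B)$, define $v(p)\in M$ by $B(pm,m)=B(v(p),m)^2$, for all $m\in M$. We first show that
\begin{equation}\label{E:trace}
\op{tr}(pq)=B(v(p),v(q))^2,\quad\mbox{for self-adjoint $p$ and $q$.}
\end{equation}
Set $v=v(p)$. The difference between $p$ and the map $m\rightarrow B(v,m)v$ defines a symplectic form. So it is the sum of an endomorphism and its adjoint, and its product with $q$ has trace zero. Thus $\op{tr}(pq)=B(v,qv)$, which gives \eqref{E:trace}.

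Now $\tilde\varphi$ takes values in $\cO$, is invariant under $^o$, and reduces modulo $2$ to the trace function of $M$. If $t$ is an involution then $\tilde\varphi(t)=\varphi(1)$ and $\tilde\varphi(\gamma^ot)=\tilde\varphi(\gamma t)$. So \eqref{E:gamma} gives
$$
\tilde\varphi(et)=\varphi(1)-2\tilde\varphi(\gamma t).
$$
For $g\in G$, let $p_g$ be the endomorphism of $M$ given by $g^{-1}\gamma g-\gamma$. It is self-adjoint, as $\gamma+\gamma^o$ acts as the identity. We see that the congruences in Theorem \ref{T:involutions} hold if and only if $\op{tr}(p_gt)=0$ for all $g\in G$ and all involutions $t$. By \eqref{E:trace}, this says that each $v(p_g)$ is orthogonal to each $v(t)$.

The vectors $v(t)$ span a submodule of $M$, as $hv(t)=v(hth^{-1})$. According to \cite[Theorem 1.6]{Murray}, $P(M)$ has quadratic type if and only if some $v(t)$ is non-zero. So under our hypothesis they span $M$, and the congruences hold if and only if $v(p_g)=0$ for all $g$. Finally
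$$
B(v(p_g),m)^2=Q_0(gm)-Q_0(m).
$$
So Theorem \ref{T:involutions} follows from Lemma \ref{L:obstruction}.

\subsection{Examples}\label{SS:Examples}

When $R$ is commutative there may be just one candidate for the isometry in Theorem \ref{T:criterion}.

\begin{Corollary}\label{C:multfree}
Suppose that the character $\Phi$ of $P$ is a sum of distinct elements of\/ $\op{Irr}^+(G)$. Let $\Sigma$ be the set of $\chi\in\op{Irr}^+(G)$ for which $d_{\chi\varphi}$ is odd. Then $M$ is non-quadratic if and only if each $\chi\in\Sigma$ is a constituent of\/ $\Phi$ and
$$
\frac2{|G|}\sum_{\chi\in\Sigma}\chi(1)\chi(ge)\in\cO,\quad\mbox{for all $g\in G$.}
$$
\begin{proof}
Let $e_\chi$ be the central idempotent of $\chi$. By hypothesis $\dim eV_\chi$ is $1$ if $\chi$ occurs in $\Phi$, and $0$ otherwise. So an isometry as in Theorem \ref{T:criterion} can exist only if each $\chi\in\Sigma$ occurs in $\Phi$, and it must then be $u=e-2\sum_{\chi\in\Sigma}e_\chi e$. This element satisfies $u^ou=e$. The displayed sum is the coefficient of $g^{-1}$ in $e-u$. So the condition says that $u\in U$.
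\end{proof}
\end{Corollary}

\begin{Example}
Let $G=A_5$. Then $P$ is the permutation module on the $12$ vertices of the icosahedron, and $\Phi=\chi_1+\chi_3+\chi_3'+\chi_5$. The ring $R$ has basis $e,A,T,AT$, where $A$ is the adjacency operator and $T$ is the antipodal map. On the four constituents, $A$ has eigenvalues $5,\sqrt5,-\sqrt5,-1$ and $T$ has eigenvalues $1,-1,-1,1$. One of the two $2$-dimensional irreducible modules occurs in $\chi_3$ and $\chi_5$, and in no other character. The operator with eigenvalues $1,-1,1,-1$ is
$$
u=-\frac13(e+T)+\frac{\sqrt5-3}{6\sqrt5}\,A+\frac{\sqrt5+3}{6\sqrt5}\,AT.
$$
Its coefficients lie in $\cO$, so we recover the fact that this module is non-quadratic. The other $2$-dimensional module gives $uT$. Thus $U=\{\pm e\}\times\langle u,T\rangle$ has order $8$, in agreement with Theorem \ref{T:count}.
\end{Example}

\begin{Example}\label{Ex:Sn}
Gow and Quill \cite{GowQuill} showed that the irreducible $kS_n$-module $D^{(n-s,s)}$, for $s\geq1$, is non-quadratic exactly when $s=2^j$ and the least residue of $n+1$ modulo $2^{j+2}$ is at least $3\cdot2^j$. Suppose that this holds with $n$ even and $j\geq1$. The partition $(n-s,s,1)$ has a unique normal node of residue $0$, which lies in its third row. So by the modular branching rule \cite[Chapter 11]{Kleshchev}, $D^{(n-s,s)}$ is a block component of the restriction of $D^{(n-s,s,1)}$ to $S_n$. The symplectic form is non-degenerate on this component, and it follows that $D^{(n-s,s,1)}$ is non-quadratic too.

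We do not know whether these two families exhaust the non-quadratic modules of the symmetric groups. By Theorem \ref{T:count}, this is a question about the number of components of a single unipotent group $\ov U$, for each $n$.
\end{Example}

\end{document}
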